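# Finite-sample accuracy of the Kenward–Roger test

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kenward–Roger test is the standard small-sample test for fixed effects in linear mixed models. Its derivation is formal, and its use in unbalanced and crossed designs rests mainly on simulation. We prove that in every normal variance components model, the size of the test is within $C/d^2$ of the nominal level, where $d$ is the smallest Satterthwaite degrees of freedom of a variance component. The constant depends only on the numbers of variance components and tested restrictions. It does not depend on the design, the sample size, the number of fixed effects, or the parameters. The exponent is sharp. We also bound the relative error at small levels, treat components equal to zero, and give a guarantee in terms of the estimated value of $d$.

## 1 Introduction

Linear mixed models are the usual tool for data with several sources of variation. Fixed effects are estimated by generalized least squares with estimated variance components, so a test must account for the uncertainty in those estimates. Outside of balanced designs there is generally no exact $F$ test. Kenward and Roger (1997) proposed inflating the estimated covariance, rescaling the Wald statistic, and estimating its denominator degrees of freedom. Their procedure is widely implemented (Halekoh and Højsgaard, 2014).

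However, its accuracy in general designs has remained open. The formulas come from matching two approximate moments, with adjustments that make them exact in two special cases. Bates et al. (2015) regard such approximations as ad hoc and omit the resulting p-values from their software. Rigorous expansions for related tests (Rothenberg, 1984; Kojima and Kubokawa, 2013) treat sequences of designs with a fixed number of regression coefficients, under regularity conditions on the designs and the estimator. These conditions need not hold in sparse crossed designs, where different components are estimated at different rates.

We prove a finite-sample bound that holds for all designs. The size error is at most $C/d^2$, where $d$ is computed from the Fisher information. The bound applies to the global restricted maximum likelihood (REML) estimate, and the only condition on the design is identifiability. In contrast, the Satterthwaite and Kackar–Harville tests can have errors of order $1/d$, and we give their leading terms.

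Section 2 introduces the model and $d$. Sections 3 and 4 define the estimators and the test. Section 5 states the results, and Section 6 shows that the rates are sharp. Previous work and all proofs are in the supplementary material.

## 2 Model

Suppose $Y\in\mathbb R^n$ satisfies
$$Y\sim\mathcal N(X\beta,\Sigma(\theta)),\qquad \Sigma(\theta)=\sum_{a=1}^q\theta_aV_a,$$
where $X\in\mathbb R^{n\times p}$ and the positive semidefinite matrices $V_a$ are known. This includes nested and crossed random effects with any cell counts, kinship matrices, and group-specific error variances. The true value $\theta_0$ lies in
$$\Theta=\{\theta\in[0,\infty)^q:\Sigma(\theta)\succ0\}.$$
The null hypothesis is $L^\top\beta=0$, where $L\in\mathbb R^{p\times\ell}$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

### 2.1 Identifiability

Let the columns of $K$ be a basis of the null space of $X^\top$.

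**Condition 2.1** (Identifiability). $X$ has rank $p<n$, $L$ has rank $\ell$, and $K^\top V_1K,\dots,K^\top V_qK$ are linearly independent.

We assume this throughout. As functions of $\theta$, define
$$\Phi=(X^\top\Sigma^{-1}X)^{-1},\quad P=K(K^\top\Sigma K)^{-1}K^\top,\quad \mathcal I_{ab}=\tfrac12\operatorname{tr}(PV_aPV_b),\quad W=\mathcal I^{-1}.$$
The matrix $\mathcal I$ is the Fisher information in $K^\top Y$.

### 2.2 Effective degrees of freedom

The Satterthwaite degrees of freedom of component $a$ are $2\theta_a^2/W_{aa}$. With $V_h=\sum_a h_aV_a$, define
$$d(\theta)=\min_a\frac{2\theta_a^2}{W_{aa}},\qquad \nu(\theta)=\min_{h\ne0}\frac{2h^\top\mathcal Ih}{\|\Sigma^{-1/2}V_h\Sigma^{-1/2}\|^2}.$$
In a balanced design with one free variance per error stratum, $\nu$ is the smallest residual degrees of freedom of a stratum. Unlike $d$, it can be large when a component is zero.

We always have $d\le\nu$ on $\Theta$. Indeed, if $d>0$ and $r=\max_a|h_a|/\theta_a$, then $-r\Sigma\preceq V_h\preceq r\Sigma$, while $h_a^2\le W_{aa}h^\top\mathcal Ih$ gives $2h^\top\mathcal Ih\ge dr^2$.

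## 3 Estimation

Let $\mathcal L(\theta)$ be the restricted log-likelihood, that is, the log-density of $K^\top Y$. We consider two estimators, with ties broken in any measurable way.

**Standard REML.** The estimate $\hat\theta$ is a global maximizer of $\mathcal L$ over $\Theta$.

**Unbounded REML.** The estimate $\check\theta$ maximizes $\mathcal L$ over
$$\{\theta\in\mathbb R^q:\tfrac12\Sigma(\hat\theta)\preceq\Sigma(\theta)\preceq2\Sigma(\hat\theta)\}.$$
This allows negative components, as classical analysis of variance does, and avoids truncation when a true component is near zero.

In either case, $\hat\beta=\Phi X^\top\Sigma^{-1}Y$, evaluated at the estimate.

## 4 Inference

The test consists of the following steps. All quantities are evaluated at the estimate of $\theta$, and $\partial_a=\partial/\partial\theta_a$.

**Adjust the covariance.** Compute
$$\Psi=L^\top\Phi L,\qquad \Lambda=\sum_{a,b}W_{ab}\,L^\top\Phi X^\top\Sigma^{-1}V_aPV_b\Sigma^{-1}X\Phi L,$$
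$$F=\ell^{-1}\hat\beta^\top L(\Psi+\omega\Lambda)^{-1}L^\top\hat\beta.$$
The Kenward–Roger test has $\omega=2$. We allow any $\omega\in[0,2]$ for comparison.

**Compute the scale and degrees of freedom.** Set
$$A_1=\sum_{a,b}W_{ab}\operatorname{tr}(\Psi^{-1}\partial_a\Psi)\operatorname{tr}(\Psi^{-1}\partial_b\Psi),\qquad A_2=\sum_{a,b}W_{ab}\operatorname{tr}(\Psi^{-1}\partial_a\Psi\,\Psi^{-1}\partial_b\Psi),$$
$$A_3=\frac{A_1+6A_2}{2\ell},\qquad g=\frac{(\ell+1)A_1-(\ell+4)A_2}{(\ell+2)A_2},\qquad (e_1,e_2,e_3)=\frac{(g,\ \ell-g,\ \ell+2-g)}{3\ell+2-2g},$$
$$\rho=\frac{(1-A_2/\ell)^2(1+e_1A_3)}{(1-e_2A_3)^2(1-e_3A_3)},\qquad m=4+\frac{\ell+2}{\rho-1},\qquad \lambda=\frac{m(1-A_2/\ell)}{m-2}.$$

**Test.** Reject at level $\alpha\in(0,1)$ if $\lambda F$ exceeds $F_{\ell,m,\alpha}$, the upper $\alpha$ quantile of the $F_{\ell,m}$ distribution. If the estimate does not exist, or $m$ or $\lambda$ is not a positive number, do not reject.

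When $\ell=1$, the formulas reduce to $m=2/A_2$ and $\lambda=1$. Then $\omega=0$ gives the Satterthwaite test of Giesbrecht and Burns (1985), and $\omega=1$ uses the correction of Kackar and Harville (1984).

## 5 Theory

The proofs of the following results are in Section S2. The positive constants $C$ and $c$ depend only on $q$ and $\ell$.

The first result locates the global maximum of the restricted likelihood. Let $p_\theta$ be the density of $K^\top Y$, and let $\Delta(\theta,\theta')=-\log\int\sqrt{p_\theta p_{\theta'}}$. Put
$$\Theta^*=\Theta\cup\{\theta\in\mathbb R^q:\tfrac14\Sigma(\theta_0)\preceq\Sigma(\theta)\preceq4\Sigma(\theta_0)\}.$$

**Theorem 5.1** (Concentration of REML). *For every $r>0$,*
$$\mathbb P\big(\text{some }\theta\in\Theta^*\text{ has }\mathcal L(\theta)\ge\mathcal L(\theta_0)\text{ and }\Delta(\theta,\theta_0)\ge r\big)\le Ce^{-r/4}.$$

Let $f_\ell$ be the $\chi^2_\ell$ density, let $x$ be its upper $\alpha$ quantile, and let $y=1+\log(1/\alpha)$.

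**Theorem 5.2** (Size). *Suppose $L^\top\beta=0$. Either (a) use $\hat\theta$ and put $t=d(\theta_0)$, or (b) use $\check\theta$ and put $t=\nu(\theta_0)$. If $y^2\le ct$, then*
$$\Big|\mathbb P(\text{reject})-\alpha-(2-\omega)\frac{xf_\ell(x)}{\ell}\operatorname{tr}\{\Psi(\theta_0)^{-1}\Lambda(\theta_0)\}\Big|\le\frac{C\alpha y^4}{t^2}.\tag{5.1}$$
*Moreover, for every $t>0$, the Kenward–Roger test satisfies*
$$\sup_{0<\alpha<1}|\mathbb P(\text{reject})-\alpha|\le C/t^2.\tag{5.2}$$

Because (5.1) bounds the relative error, it remains informative at the small levels used in multiple testing.

An analyst sees $d(\hat\theta)$ rather than $d(\theta_0)$. The next result shows that the estimated value can be relied on, whatever the true value is.

**Theorem 5.3** (Estimated degrees of freedom). *Suppose $L^\top\beta=0$. For every $\theta_0\in\Theta$ and every $t$ with $y^2\le ct$, the Kenward–Roger test based on $\hat\theta$ satisfies*
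$$\mathbb P\big(\text{reject and }d(\hat\theta)\ge t\big)\le\alpha(1+Cy^4/t^2).$$

## 6 Examples

Consider two independent normal samples of size $k+1$. Their variances are estimated separately but are in fact equal. Fix $\alpha$ and let $k\to\infty$.

**Proposition 6.1** (Sharpness).

*(a) For testing equality of the two means, $d=\nu=k$, and the Kenward–Roger test has size*
$$\alpha-\frac{x(1+x)f_1(x)}{4k^2}+o(k^{-2}).$$

*(b) For testing that a common mean is zero, $k\le d\le k+1$, and the size is*
$$\alpha+\frac{(2-\omega)xf_1(x)}{k}+O(k^{-2}).$$

Thus the exponent in (5.2) cannot be improved, and (5.2) fails for every $\omega<2$.

## 7 Conclusion

The size error of the Kenward–Roger test is of order at most $d^{-2}$, uniformly over normal variance components models. Imbalance, crossing, and many fixed effects enter this bound only through $d$. We have not computed the constants, so the results do not give a numerical guarantee at a particular small $d$. Explicit constants, non-normal effects, and nonlinear covariance structures remain to be studied.

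---

# Supplementary material

## S1 Discussion

### S1.1 Previous work

**Variance corrections.** Kackar and Harville (1984) introduced $\Lambda$ to approximate the extra variance caused by estimating $\theta$. The factor two also corrects the bias of the plug-in covariance (Prasad and Rao, 1990; Harville and Jeske, 1992). Das et al. (2004) justify such mean squared error formulas asymptotically in general mixed models.

**Accuracy of tests.** Welch (1947) and Aspin (1948) give higher-order series for independent samples with unequal variances. The closest general result to ours is that of Rothenberg (1984), who conditions on the residuals and expands the distribution of the Wald statistic through order $1/n$. We use his conditioning argument, and our second-order terms are of the form he obtained. Kojima and Kubokawa (2013) construct Bartlett-type corrections in a similar setting. Alnosaier and Birkes (2019) examine the derivation of the Kenward–Roger formulas. To our knowledge, no earlier error bound for the test is uniform over designs.

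**Estimation.** Jiang (1996, 1997) proves asymptotic normality and consistency of REML, allowing many fixed effects. Our proof of Theorem 5.1 follows the likelihood-ratio covering method (Wong and Shen, 1995), with a cover whose size does not involve $n$.

### S1.2 Challenges and solutions

**Multiple maxima.** The restricted likelihood is not concave, and its natural scale varies without bound over $\Theta$. We split $\Theta$ into classes of comparable covariance matrices. Since the $V_a$ are positive semidefinite, only polynomially many classes are needed at each distance from $\theta_0$.

**Bias of the estimator.** We write the estimator as a fixed point of the Fisher scoring map. At each fixed argument, this map is Rao's (1971) unbiased quadratic estimator. We then differentiate the scoring step with respect to the estimate inserted into it, as in the delta propagation method of Miller and Carter (2020). Exact unbiasedness removes the leading bias term.

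**Terms of order $d^{-3/2}$.** These terms contain an odd number of centered quadratic forms with small operator norm. Their expectations therefore gain a factor $d^{-1/2}$.

## S2 Proofs

Constants, including those in $O(\cdot)$, depend only on $q$ and $\ell$ and may change from line to line. In Section S2.6 they may also depend on $\alpha$.

### S2.1 Concentration of REML

*Proof of Theorem 5.1.* Choose $K$ so that $z=K^\top Y\sim\mathcal N(0,I)$. Write $T_a=K^\top V_aK$ and $S=\sum_a\theta_aT_a$. If $S$ has eigenvalues $\sigma_i$, then
$$\Delta(\theta,\theta_0)=\tfrac12\sum_i\log\cosh(\tfrac12\log\sigma_i).\tag{S1}$$
For an integer $j\ge1$, consider the shell $\{\theta\in\Theta^*:j-1\le\Delta(\theta,\theta_0)<j\}$. Since $\log\cosh v\ge|v|-\log2$ and $\log\cosh v\ge cv^2/(1+|v|)$, on this shell
$$\|\log S\|\le4j+2,\qquad\|\log S\|_F\le Cj.$$

**Covering the shell.** For $\theta\in\Theta$ in the shell, $0\le\theta_a\|T_a\|\le e^{4j+2}$. Split this range into $[0,e^{-4j-2}]$ and intervals $(e^i,e^{i+1}]$. Doing so for every $a$ gives $(8j+5)^q$ classes. Two members of one class satisfy
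$$S'\preceq eS+qe^{-4j-2}I\preceq(e+q)S.$$
The points of the shell outside $\Theta$ form one more class, in which $S'\preceq16S$.

Within a class, the norms $\|A\|_S=\|S^{-1/2}AS^{-1/2}\|_F$ therefore agree up to constants. The function $\|\log(S^{-1/2}S'S^{-1/2})\|_F$ is a metric on positive definite matrices (Bhatia, 2007, Chapter 6). Hence, within a class,
$$\|S'-S\|_S\le C\|\log(S^{-1/2}S'S^{-1/2})\|_F\le C(\|\log S\|_F+\|\log S'\|_F)\le Cj.$$
Each class lies in a space of dimension $q$. Thus the shell contains a net of at most $Cj^{2q}$ points such that every $S'$ in the shell has $\|S'-S\|_S\le1/(4\sqrt q)$ for some net point $S$.

**Bounding the likelihood near a net point.** Put $w=S^{-1/2}z$ and $H=S^{-1/2}(S'-S)S^{-1/2}$. We have $\log\det(I+H)\ge\operatorname{tr}H-\|H\|_F^2$ and $(I+H)^{-1}\succeq I-H$. Therefore
$$2\{\mathcal L(S')-\mathcal L(S)\}\le w^\top Hw-\operatorname{tr}H+1/16.$$
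All such $H$ lie in the convex hull of $2q$ fixed symmetric matrices $H_i$ with $\|H_i\|_F=1/4$. Let $\xi_i=w^\top H_iw-\operatorname{tr}H_i$ and $J=e^{\mathcal L(S)-\mathcal L(I)}$. If $\mathcal L(S')\ge\mathcal L(I)$, then $Je^{\xi_i/2}\ge e^{-1/32}$ for some $i$.

Under covariance $S$, the vector $w$ is standard normal, so $\mathbb E(Je^{\xi_i})\le e^{2\|H_i\|_F^2}$. By Hölder's inequality,
$$\mathbb E(Je^{\xi_i/2})^{1/2}\le(\mathbb EJ^{1/2})^{1/2}\{\mathbb E(Je^{\xi_i})\}^{1/4}\le Ce^{-j/2}.$$
By Markov's inequality, the shell contributes probability at most $Cj^{2q}e^{-j/2}$. Summing over $j>r$ completes the proof. ∎

**Lemma S1.** *Suppose $\Sigma(\theta),\Sigma(\theta')\succ0$, $0<t\le\nu(\theta)$, and $0<\delta\le1/2$. If $\Delta(\theta,\theta')<\delta^2t/25$, then $h=\theta'-\theta$ satisfies $2h^\top\mathcal I(\theta)h<\delta^2t$, and $\nu(\theta')\ge\nu(\theta)/9$.*

*Proof.* Let $1+r_i$ be the eigenvalues of $K^\top\Sigma(\theta')K$ relative to $K^\top\Sigma(\theta)K$. Define $\tau\ge0$ by $t\tau^2=\sum r_i^2=2h^\top\mathcal I(\theta)h$. The definition of $\nu$ gives
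$$(1-\tau)\Sigma(\theta)\preceq\Sigma(\theta')\preceq(1+\tau)\Sigma(\theta),$$
so $|r_i|\le\tau$. By (S1),
$$\Delta(\theta,\theta')=-\frac14\sum_i\log\Big(1-\frac{r_i^2}{(2+r_i)^2}\Big)\ge\frac{t\tau^2}{4(2+\tau)^2}.$$
Hence $\tau<\delta$. In passing from $\theta$ to $\theta'$, the numerator in the definition of $\nu$ is multiplied by at least $4/9$, and the denominator by at most $4$. ∎

### S2.2 Canonical form

In Sections S2.2–S2.4, assume $L^\top\beta=0$, fix $t\le\nu(\theta_0)$, and put $\varepsilon=\sqrt{2/t}$. We assume that $y\varepsilon$ is at most a small constant, which is chosen last. In particular, $\varepsilon$ is small.

The test is invariant under invertible linear changes of $Y$, of $\theta$, and of the columns of $L$. We may therefore assume that $\Sigma(\theta_0)=I$, and that $K$ and $U=X(X^\top X)^{-1}L$ have orthonormal columns. Then $u=U^\top Y$ and $z=K^\top Y$ are independent standard normal vectors.

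Use affine coordinates $h\in\mathbb R^q$ in which $\theta_0$ is the origin and $\mathcal I(0)=I$. From now on, $\partial_a=\partial/\partial h_a$. The covariance is $I+E(h)$, where $E(h)=\sum h_aE_a$ satisfies $\|E(h)\|\le\varepsilon|h|$. Define
$$D_a=U^\top E_aU,\qquad B_a=U^\top E_aK,\qquad R_a=K^\top E_aK,$$
and let $D(h),B(h),R(h)$ be the corresponding linear combinations. Then $\operatorname{tr}(R_aR_b)=2\delta_{ab}$.

Put $S=I+R(h)$ and $T=U^\top-B(h)S^{-1}K^\top$. The identity $X\Phi X^\top=\Sigma-\Sigma P\Sigma$ gives
$$L^\top\hat\beta=u-B(h)S^{-1}z,\qquad\Psi=I+D(h)-B(h)S^{-1}B(h)^\top,$$
$$\partial_a\Psi=TE_aT^\top,\qquad\Lambda=\sum_{a,b}W_{ab}TE_aKS^{-1}K^\top E_bT^\top.$$
In particular, at $h=0$,
$$\Lambda_0:=\Lambda(0)=\sum_aB_aB_a^\top,\qquad A_1=\sum_a(\operatorname{tr}D_a)^2,\qquad A_2=\sum_a\operatorname{tr}D_a^2.\tag{S2}$$

Let $M(h)=h+W(h)\nabla\mathcal L(h)$ be the Fisher scoring map. Its fixed points are the stationary points of $\mathcal L$. Using $\operatorname{tr}(S^{-1}R_a)=\operatorname{tr}(S^{-1}R_aS^{-1})+2(\mathcal I(h)h)_a$, we find
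$$M_a(h)=z^\top H_a(h)z-\operatorname{tr}H_a(h),\qquad H_a(h)=\tfrac12\sum_bW_{ab}S^{-1}R_bS^{-1}.$$
With $s=M(0)$, it follows that for every $h$ near zero,
$$\operatorname{Cov}(M_a(h),s_b)=\operatorname{tr}(H_a(h)R_b)=\delta_{ab}.\tag{S3}$$

For a small constant $\delta_0$, the matrices $S$, $\mathcal I$, and $\Psi$ are within $1/2$ of the identity in operator norm on the complex polydisc $\max|h_a|\le\delta_0/\varepsilon$. For $\mathcal I$, this uses $|\operatorname{tr}(AR_aA'R_b)|\le2\|A\|\|A'\|$. The functions above are therefore holomorphic there, with
$$\|H_a\|_F+\|\Psi\|\le C,\qquad\|H_a\|+\|B_aS^{-1}\|\le C\varepsilon,\qquad\|\Lambda\|+|A_1|+|A_2|\le C\varepsilon^2.\tag{S4}$$
By Cauchy's estimate, their Taylor coefficients of degree $j$ obey the same bounds multiplied by $(\varepsilon/\delta_0)^j$. On the ball $|h|\le\delta_0/(2\varepsilon)$, each derivative gains a factor $O(\varepsilon)$.

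### S2.3 Moments of the estimator

Put $v_a(h)=B_aS^{-1}z$, and define
$$Z=1+\sum_{j=0}^3\ \sup_{|h|\le\delta_0/(2\varepsilon)}\Big(\varepsilon^{-j}\|M^{(j)}(h)\|+\varepsilon^{-j-1}\sum_a\|v_a^{(j)}(h)\|\Big).$$
For symmetric $A$ and $k\ge1$,
$$\|z^\top Az-\operatorname{tr}A\|_{L^k}\le C(\sqrt k\|A\|_F+k\|A\|).$$
This follows from Lemma 1 of Laurent and Massart (2000), applied to the positive and negative parts of $A$. Apply it and the usual normal moment bound to the Taylor coefficients of $M$ and $v_a$, and sum the series. This gives $\|Z\|_{L^k}\le C(\sqrt k+k\varepsilon)$, and hence
$$\mathbb P(Z>r)\le Ce^{-cr^2}\qquad(0\le r\le1/\varepsilon).\tag{S5}$$

Let $\delta\le\min(\delta_0/2,1/4)$ be a small constant. Define
$$\mathcal G=\{\varepsilon Z^2\le\delta\},\qquad\mathbb B=\{h:|h|\le\delta/\varepsilon\}.$$
Since $\alpha\ge e^{-y}$ and $y\varepsilon$ is sufficiently small,
$$\mathbb P(\mathcal G^c)\le Ce^{-c\delta/\varepsilon}\le C\alpha\varepsilon^4.\tag{S6}$$
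On $\mathcal G$, the map $M$ sends $\mathbb B$ into itself with Lipschitz constant at most $\delta$. Thus $\mathcal L$ has exactly one stationary point $h^*$ in $\mathbb B$, and $|h^*|\le Z$. Put $\mu=\sum_ah_a^*v_a(h^*)$, so that $L^\top\hat\beta=u-\mu$ at $h^*$.

Write $\tilde{\mathbb E}(\cdot)=\mathbb E(\cdot\,1_{\mathcal G})$. For a variable bounded by a fixed power of $Z$, the Cauchy–Schwarz inequality and the exponential bound in (S6) show that $\tilde{\mathbb E}$ and $\mathbb E$ differ by $O(\varepsilon^4)$.

Call $z^\top Az-\operatorname{tr}A$ a *standard quadratic form* if $\|A\|_F\le C$ and $\|A\|\le C\varepsilon$. Call a linear form in $z$ *standard* if its variance is at most $C$.

**Lemma S2.** *For standard quadratic forms $Q_i$ and standard linear forms $l_i$,*
$$\mathbb E(Q_1Q_2Q_3)=O(\varepsilon),\qquad\mathbb E(Q_1Q_2Q_3l_1l_2)=O(\varepsilon),$$
$$\mathbb E(Q_1Q_2l_1l_2)=\mathbb E(Q_1Q_2)\,\mathbb E(l_1l_2)+O(\varepsilon^2).$$

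*Proof.* In the Gaussian pairing formula, each term splits into cycles of quadratic forms and, when the $l_i$ are present, one path from $l_1$ to $l_2$. Centering removes cycles of length one. A cycle of length $j\ge2$ contributes a trace of size $O(\varepsilon^{j-2})$. A path through $j$ quadratic forms contributes $O(\varepsilon^j)$.

With three quadratic forms, there is either a cycle of length three or a path with $j\ge1$. With two, they form either one cycle, which gives the main term, or a path with $j=2$. ∎

**Lemma S3.** *We have*
$$\tilde{\mathbb E}h^*=O(\varepsilon^3),\quad\tilde{\mathbb E}(h^*h^{*\top})=I+O(\varepsilon^2),\quad\tilde{\mathbb E}(h_a^*h_b^*h_c^*)=O(\varepsilon),\quad\tilde{\mathbb E}|\mu|^2=\operatorname{tr}\Lambda_0+O(\varepsilon^4).$$

*Proof.* Let $M'$ and $M''$ denote derivatives at zero. The entries of $s$, $M'/\varepsilon$, and $M''/\varepsilon^2$ are standard quadratic forms. On $\mathcal G$, repeated substitution in $h^*=M(h^*)$ gives
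$$
\begin{aligned}
h^*&=s+O(\varepsilon Z^2)=s+M's+O(\varepsilon^2Z^3)\\
&=s+M's+M'M's+\tfrac12M''[s,s]+O(\varepsilon^3Z^4).
\end{aligned}
$$
We have $\mathbb Es=0$ and $\mathbb E(ss^\top)=I$. Differentiating (S3) gives $\mathbb E(M's)=0$. The first three claims now follow from Lemma S2, using the third, second, and first expansions, respectively.

Similarly, $\mu=\mu_1+\mu_2+O(\varepsilon^3Z^4)$, where
$$\mu_1=\sum_as_av_a(0),\qquad\mu_2=\sum_a(M's)_av_a(0)+\sum_{a,b}s_as_b\,\partial_bv_a(0).$$
Each term of $\mu_1/\varepsilon$ is a standard linear form times one standard quadratic form. Each term of $\mu_2/\varepsilon^2$ is a standard linear form times two. Lemma S2 gives $\mathbb E|\mu_1|^2=\operatorname{tr}\Lambda_0+O(\varepsilon^4)$ and $\mathbb E(\mu_1^\top\mu_2)=O(\varepsilon^4)$. ∎

### S2.4 The rejection probability

The tail $\mathbb P(\chi_\ell^2>v)$ is comparable to $(1+v)^{\ell/2-1}e^{-v/2}$. Consequently $x\le Cy$, and
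$$\mathbb P(\chi_\ell^2>v+r)\le Ce^{-r/3}\,\mathbb P(\chi_\ell^2>v)\qquad(v,r\ge0).\tag{S7}$$

**Lemma S4.** *For $h\in\mathbb B$, the numbers $m$ and $\lambda$ are positive, and*
$$\frac{\ell F_{\ell,m,\alpha}}{\lambda x}=1+\kappa(h)+O(y^2\varepsilon^4),\qquad \kappa=\frac{2A_2-A_1}{4\ell}+\frac{x(A_1+2A_2)}{4\ell(\ell+2)}.$$

*Proof.* By Cauchy–Schwarz, $0\le A_1\le\ell A_2$. Also $A_2>0$, since rescaling $\theta$ rescales $\Psi$. Hence $-2\le g\le\ell-2$, and the $e_i$ are bounded. Since $e_1+2e_2+e_3=1$,
$$\rho-1=\frac{A_1+2A_2}{2\ell}+O(A_2^2)>0.$$
It follows that
$$\frac1m=\frac{A_1+2A_2}{2\ell(\ell+2)}+O(\varepsilon^4),\qquad\frac1\lambda=1+\frac{A_2}{\ell}-\frac2m+O(\varepsilon^4).\tag{S8}$$

If $F'\sim F_{\ell,m}$, then $(1+\ell F'/m)^{-1}\sim\mathrm{Beta}(m/2,\ell/2)$. With $m'=m+\ell/2-1$, the variable $m'\log(1+\ell F'/m)$ thus has density proportional to
$$f_\ell(v)\Big\{\frac{\sinh(v/(2m'))}{v/(2m')}\Big\}^{\ell/2-1}.$$
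Now $0\le\log(\sinh(r)/r)\le\min(r,r^2)$. By (S7), both tails of this variable at any point $v\le2x$ equal those of $\chi^2_\ell$ up to a factor $1+O(y^2/m^2)$. Since $xf_\ell(x)\ge c\min(\alpha,1-\alpha)$, its upper $\alpha$ quantile is $x\{1+O(y^2/m^2)\}$. Inverting the logarithm gives
$$\ell F_{\ell,m,\alpha}=x\Big\{1+\frac{x-\ell+2}{2m}+O(y^2/m^2)\Big\}.$$
Combining this with (S8) proves the lemma. ∎

**Proposition S5.** *The probability that $\mathcal G$ occurs and the test evaluated at $h^*$ rejects is*
$$\alpha+(2-\omega)\frac{xf_\ell(x)}{\ell}\operatorname{tr}\Lambda_0+O(\alpha y^4\varepsilon^4).$$

*Proof.* Define $\Gamma$ by
$$I+\Gamma=\frac{\ell F_{\ell,m,\alpha}}{\lambda x}(\Psi+\omega\Lambda),$$
evaluated at $h^*$. The event $\mathcal G$ and the variables $\mu,\Gamma$ depend only on $z$. The required probability is therefore $\tilde{\mathbb E}G(\mu,\Gamma)$, where
$$G(\mu,\Gamma)=\int_{|w|^2>x}\det(I+\Gamma)^{1/2}\,\varphi\big((I+\Gamma)^{1/2}w+\mu\big)\,dw$$
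and $\varphi$ is the standard normal density on $\mathbb R^\ell$.

**Taylor expansion of $G$.** Let $\eta=|\mu|+\|\Gamma\|$. For $\eta$ below a small constant and $j\le4$, the $j$th derivatives of the integrand in $(\mu,\Gamma)$ are at most $C(1+|w|^2)^je^{C\eta(1+|w|^2)}\varphi(w)$. By (S7),
$$\|G^{(j)}(\mu,\Gamma)\|\le C\alpha y^je^{C\eta y}.\tag{S9}$$
On $\mathcal G$, we have $\eta\le C\varepsilon Z^2\le C\delta$, so (S9) applies when $\delta$ is small. By (S5) and the smallness of $y\varepsilon$, the remainder after the cubic Taylor polynomial has expectation at most
$$C\alpha y^4\varepsilon^4\,\tilde{\mathbb E}\big(Z^8e^{Cy\varepsilon Z^2}\big)\le C\alpha y^4\varepsilon^4.$$

To compute the quadratic polynomial, put $p_j=\mathbb P(\chi^2_{\ell+2j}>x)$. The integrals of $w^\top\Gamma w$ and $(w^\top\Gamma w)^2$ against $\varphi$ over $|w|^2>x$ are $p_1\operatorname{tr}\Gamma$ and $p_2\{(\operatorname{tr}\Gamma)^2+2\operatorname{tr}\Gamma^2\}$. Also $p_1-p_0=2xf_\ell(x)/\ell$ and $p_2-p_1=(p_1-p_0)x/(\ell+2)$. Expanding the integrand gives
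$$\alpha+\frac{xf_\ell(x)}{\ell}\Big[|\mu|^2-\operatorname{tr}\Gamma+\frac{2\operatorname{tr}\Gamma^2-(\operatorname{tr}\Gamma)^2}{4}+\frac{x\{(\operatorname{tr}\Gamma)^2+2\operatorname{tr}\Gamma^2\}}{4(\ell+2)}\Big].\tag{S10}$$

**First and second moments.** By Lemma S4, $\Gamma=\bar\Gamma(h^*)+O(y^2\varepsilon^4)$, where $\bar\Gamma=(1+\kappa)(\Psi+\omega\Lambda)-I$. By (S4),
$$
\begin{aligned}
\bar\Gamma(0)&=\kappa(0)I+\omega\Lambda_0+O(y\varepsilon^4),\\
\partial_a\bar\Gamma(0)&=D_a+O(y\varepsilon^3),\\
\partial_a\partial_b\bar\Gamma(0)&=-B_aB_b^\top-B_bB_a^\top+O(y\varepsilon^4).
\end{aligned}
$$
The third and fourth derivatives are $O(\varepsilon^3)$ and $O(\varepsilon^4)$ on $\mathbb B$. Expanding in $h^*$ and using Lemma S3,
$$\tilde{\mathbb E}\Gamma=\kappa(0)I+(\omega-1)\Lambda_0+O(y^2\varepsilon^4),\qquad\tilde{\mathbb E}(\Gamma\otimes\Gamma)=\sum_aD_a\otimes D_a+O(y^2\varepsilon^4).$$
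By (S2), the last two terms in the bracket of (S10) have total expectation $\ell\kappa(0)+O(y^3\varepsilon^4)$. The whole bracket therefore has expectation
$$\operatorname{tr}\Lambda_0-\ell\kappa(0)-(\omega-1)\operatorname{tr}\Lambda_0+\ell\kappa(0)+O(y^3\varepsilon^4)=(2-\omega)\operatorname{tr}\Lambda_0+O(y^3\varepsilon^4).$$
Since $xf_\ell(x)\le C\alpha y$, this gives the stated main term with error $O(\alpha y^4\varepsilon^4)$.

**Third moments.** The function $G$ is even in $\mu$. Each cubic term thus contains either three entries of $\Gamma$, or one entry of $\Gamma$ and two of $\mu$. Substitute $\Gamma=D(s)+O(y\varepsilon^2Z^2)$ and $\mu=\mu_1+O(\varepsilon^2Z^3)$. The leading product is $\varepsilon^3$ times a sum of products of three standard quadratic forms and zero or two standard linear forms. By Lemma S2, each cubic monomial has expectation $O(y\varepsilon^4)$. Its coefficient is $O(\alpha y^3)$ by (S9). ∎

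### S2.5 Size of the test

Let $\mathcal A$ be the event that every $\theta\in\Theta^*$ with $\mathcal L(\theta)\ge\mathcal L(\theta_0)$ lies in $\mathbb B$. By Theorem 5.1 and Lemma S1,
$$\mathbb P(\mathcal A^c)\le Ce^{-\delta^2t/100}\le C\alpha\varepsilon^4.\tag{S11}$$
On $\mathbb B$, we have $\frac34\Sigma(\theta_0)\preceq\Sigma(\theta)\preceq\frac54\Sigma(\theta_0)$. Hence $\Theta\cap\mathbb B$ is compact, and on $\mathcal A$ the estimate $\hat\theta$ exists and lies in $\mathbb B$.

*Proof of Theorem 5.2.* In case (a), $t=d(\theta_0)\le\nu(\theta_0)$. Every point of $\mathbb B$ satisfies
$$|\theta_a-\theta_{0a}|\le\sqrt{W_{aa}(\theta_0)}\,\delta/\varepsilon\le\delta\theta_{0a}$$
in the original coordinates. Thus $\mathbb B$ lies in the interior of $\Theta$. On $\mathcal A\cap\mathcal G$, the estimate $\hat\theta$ is stationary and equals $h^*$.

In case (b), on $\mathcal A$, the region defining $\check\theta$ is a compact subset of $\Theta^*$ with $\mathbb B$ in its interior. Hence $\check\theta\in\mathbb B$, and it equals $h^*$ on $\mathcal A\cap\mathcal G$. In both cases, (5.1) follows from Proposition S5, (S6), and (S11).

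For (5.2), we may assume $ct>1$. Let $\alpha_0=e^{1-\sqrt{ct}}$. For $\alpha\ge\alpha_0$, use (5.1) and $\alpha y^4\le C$. For $\alpha<\alpha_0$, the rejection regions are nested, so both $\alpha$ and the size are at most $C\alpha_0\le C/t^2$. ∎

*Proof of Theorem 5.3.* Suppose first that $\nu(\theta_0)<t/9$. If $d(\hat\theta)\ge t$, then $\nu(\hat\theta)\ge t$. Lemma S1, applied at $\hat\theta$ with $\delta=1/2$, then forces $\Delta(\hat\theta,\theta_0)\ge t/100$. By Theorem 5.1, this has probability at most $Ce^{-t/400}\le C\alpha/t^2$.

Otherwise, apply the preceding results with $t/9$ in place of $t$. If $d(\hat\theta)\ge t$, then all components of $\hat\theta$ are positive, so $\hat\theta$ is stationary. It therefore equals $h^*$ on $\mathcal A\cap\mathcal G$. Proposition S5, (S6), and (S11) give the bound. ∎

### S2.6 Sharpness

*Proof of Proposition 6.1.* (a) The REML estimates are the two sample variances, $W=\operatorname{diag}(2\theta_a^2/k)$, and $\Lambda=0$. Thus $d=\nu=k$. The statistic $F$ has the $F_{1,2k}$ distribution. It is independent of $R=\hat\theta_1/(\hat\theta_1+\hat\theta_2)\sim\mathrm{Beta}(k/2,k/2)$, and
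$$\frac1m=\frac1{2k}+\frac{2(R-1/2)^2}{k},\qquad\mathbb E(R-1/2)^2=\frac1{4(k+1)}.$$
The expansion of Student's quantiles (Abramowitz and Stegun, 1964, 26.7.5) gives
$$F_{1,m,\alpha}=x+\frac{x(1+x)}{2m}+\frac{b_\alpha}{m^2}+O(m^{-3})$$
for a constant $b_\alpha$. Hence $F_{1,m,\alpha}-F_{1,2k,\alpha}$ is $O((R-1/2)^2/k+k^{-3})$ and has expectation $x(1+x)/(4k^2)+O(k^{-3})$. The $F_{1,2k}$ density converges uniformly to $f_1$ near $x$, which proves the claim.

(b) Take both true variances equal to one. Use the basis $I$ and $V=\operatorname{diag}(I_{k+1},-I_{k+1})$ for the covariance directions. In this basis, $\mathcal I=\operatorname{diag}(k+\frac12,k)$. Therefore $d=2/\{(k+\frac12)^{-1}+k^{-1}\}$, which lies in $[k,k+1]$. The unit vector $U$ is constant, and $VU$ is a unit vector orthogonal to it. Thus $\operatorname{tr}(\Psi^{-1}\Lambda)=1/k$ at $\theta_0$, and the result follows from (5.1). ∎
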